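\documentclass[a4paper,11pt]{article}
\usepackage{latexsym,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}

\title{A covering proof of Bacher's inequality\\ for the Hermite constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\par {\it Abstract: We give a short proof of Bacher's inequality between
the Hermite constants $\gamma_{n-1}$ and $\gamma_n$. One side of the
inequality is the volume of a flat torus. The other is the total volume
of finitely many balls, centred at torsion points, which cover that torus.}
\footnote{Math. class.: 11H31, 52C17. Keywords: Hermite constant,
lattice packing, covering, torsion point}

\section{Introduction and main results}

The {\it Hermite constant} $\gamma_n$ is the supremum, over all
$n$-dimensional Euclidean lattices of determinant $1$, of the squared
length of a shortest non-zero vector. Write $V_n=\pi^{n/2}/(n/2)!$ for the
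volume of the unit ball of ${\mathbf E}^n$. The maximal center density and
the maximal density of lattice packings in dimension $n$ are then
$$\delta_n=2^{-n}\gamma_n^{n/2}\qquad\hbox{and}\qquad
\Delta_n=V_n\delta_n\ .$$
For $n\geq 2$ and $k\geq 1$ we put
$$w_n(k)=\sum_{l\vert k}\frac{\mu(l)}{l^{n-1}}
=\prod_{p\ \mathrm{prime},\ p\vert k}\left(1-p^{1-n}\right)\in(0,1]\ ,$$
where $\mu$ is the M\"obius function. Our purpose is to give a simple
proof of the main result of Bacher's paper \cite{Ba}.

\begin{thm}[Bacher] \label{main}
The following three equivalent inequalities hold for every $n\geq 2$.

(i) For the maximal densities,
$$2^{n-1}\Delta_{n-1}
\sum_{k=1}^{\lfloor 2\Delta_nV_{n-1}/(\Delta_{n-1}V_n)\rfloor}w_n(k)
\left(1-\left(\frac{k\Delta_{n-1}V_n}{2\Delta_nV_{n-1}}\right)^2
\right)^{(n-1)/2}\geq 1\ .$$

(ii) For the maximal center densities,
$$2^{n-1}\delta_{n-1}V_{n-1}
\sum_{k=1}^{\lfloor 2\delta_n/\delta_{n-1}\rfloor}w_n(k)
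\left(1-\left(\frac{k\delta_{n-1}}{2\delta_n}\right)^2
\right)^{(n-1)/2}\geq 1\ .$$

(iii) For the Hermite constants,
$$V_{n-1}
\sum_{k=1}^{\lfloor\gamma_n^{n/2}/\gamma_{n-1}^{(n-1)/2}\rfloor}w_n(k)
\left(\gamma_{n-1}-k^2\left(\frac{\gamma_{n-1}}{\gamma_n}\right)^n
\right)^{(n-1)/2}\geq 1\ .$$
\end{thm}

To solve for $\gamma_n$, one introduces as in \cite{Ba} the continuous
function
$$F_n(x,y)=\sum_{k\geq 1}w_n(k)
\left(x-\frac{k^2}{y^2}\right)_+^{(n-1)/2}\qquad (x,y>0),$$
where $u_+=\max(u,0)$. As a function of $y$, it vanishes up to
$1/\sqrt x$ and then increases strictly. It is unbounded because
$w_n(2^j)\geq 1/2$ for all $j$. Hence the equation $V_{n-1}F_n(x,y)=1$ has
a unique solution $y=Y_n(x)$, which depends continuously on $x$. Let
$$C_n(x)=\sup_{0<\xi\leq x}\ \xi\,Y_n(\xi)^{2/n}\ .$$

\begin{thm}[Bacher] \label{solved}
If $n\geq 2$ and $0<\tilde\gamma_{n-1}\leq\gamma_{n-1}$, then
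$\gamma_n\geq C_n(\tilde\gamma_{n-1})$.
\end{thm}

\begin{rem}
(i) The only earlier proof of these theorems known to us is that of
\cite{Ba}. It approximates a densest lattice by hyperplane sections of
${\mathbf Z}^n$, counts integer points asymptotically in slices of large
balls, shows that they are equidistributed in residue classes, and sieves
out the imprimitive ones. None of these steps occurs below. We use the
definition of $\gamma_n$, the number of points of order $k$ in a torus,
and subadditivity of volume.

(ii) The closest earlier argument is the proof of Hlawka's theorem
\cite{H} by Davenport and Rogers \cite{DR}; see also Section 2 of
\cite{V}. They adjoin to a lattice in a hyperplane a variable vector at
height $h$, average a lattice sum over this vector, and let $h$ tend to
$0$. Our family of lattices is theirs, and our comparison of volumes is a
geometric substitute for their average. Restricting to primitive vectors
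is also classical, and Bacher notes in the last section of \cite{Ba} that
his construction is a form of lamination. What we add is the observation
that at one particular height this family produces a covering of a torus,
whose volume inequality is term by term that of Theorem \ref{main}.
\end{rem}

The remaining main result of \cite{Ba} is obtained there from the
stability of an attracting fixed point. It too has a short proof.

\begin{thm}[Bacher] \label{asympt} We have
$$\liminf_{n\rightarrow\infty}\ 2^n\Delta_n\geq
\Big(\sum_{k\geq 1}e^{-\pi k^2}\Big)^{-1}=23.1388\dots$$
\end{thm}

\begin{rem}
Much better asymptotic bounds are known. Rogers \cite{R}, Davenport and
Rogers \cite{DR} and Ball \cite{Ball} bound $2^n\Delta_n$ from below by a
constant times $n$, and Klartag \cite{K} by a constant times $n^2$. See
\cite{AGZ} and \cite{GGS} for subsequent work. These bounds do not compare
consecutive dimensions, and we make no use of them.
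\end{rem}

The plan is the following.

Section \ref{secdef} fixes notation and counts torsion points.

Section \ref{seccov} states the covering, Theorem \ref{cover}, and reads
off Theorems \ref{main} and \ref{solved}.

Section \ref{secproof} proves Theorem \ref{cover}, which completes the
proof of the main result.

Section \ref{secasympt} proves Theorem \ref{asympt}.

Section \ref{secfinal} treats the case of equality and the
Minkowski-Hlawka bound.

\section{Definitions}\label{secdef}

The {\it minimum} $\min\Lambda$ of a lattice
$\Lambda\subset{\mathbf E}^n$ is the least value of $|\lambda|^2$ for
$\lambda\in\Lambda\setminus\{0\}$. Its {\it determinant} $\det\Lambda$ is
the square of the volume of ${\mathbf E}^n/\Lambda$. After rescaling, the
definition of $\gamma_n$ gives
$$\min\Lambda\leq\gamma_n(\det\Lambda)^{1/n}\ .$$

Let $L$ be a lattice in ${\mathbf E}^{n-1}$. A {\it ball} of radius $r$ in
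the torus $T={\mathbf E}^{n-1}/L$ is the image of a closed Euclidean ball
of radius $r$. Its volume is at most $V_{n-1}r^{n-1}$.

The {\it order} of a point of $T$ is its exact order in the group $T$. The
points of order dividing $k$ form the subgroup $\frac1kL/L$, which has
$k^{n-1}$ elements. By M\"obius inversion, the number of points of order
$k$ is Jordan's totient
\begin{equation}\label{count}
\sum_{l\vert k}\mu(l)\left(\frac kl\right)^{n-1}=k^{n-1}w_n(k)\ .
\end{equation}

\section{Torsion coverings}\label{seccov}

\begin{thm}\label{cover}
Let $n\geq 2$, let $L\subset{\mathbf E}^{n-1}$ be a lattice of determinant
$1$, and let $0<x<\min L$. Put $h=(x/\gamma_n)^{n/2}$. For each integer
$k$ with $1\leq k\leq\sqrt x/h$, place a ball of radius
$$r_k=\frac1k\sqrt{x-k^2h^2}$$
around every point of order $k$ in $T={\mathbf E}^{n-1}/L$. These balls
cover $T$.
\end{thm}

The proof is in Section \ref{secproof}.

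\subsection{Proof of Theorems \ref{main} and \ref{solved}}

Let $0<x<\gamma_{n-1}$. By definition of $\gamma_{n-1}$, there is a
lattice $L\subset{\mathbf E}^{n-1}$ of determinant $1$ with $\min L>x$.
Its torus has volume $1$, so Theorem \ref{cover} and (\ref{count}) give
$\sum_k k^{n-1}w_n(k)\,V_{n-1}r_k^{n-1}\geq 1$. The powers of $k$ cancel,
leaving
\begin{equation}\label{key}
V_{n-1}\sum_{k\geq 1}w_n(k)
\left(x-k^2\left(\frac{x}{\gamma_n}\right)^n\right)_+^{(n-1)/2}\geq 1\ .
\end{equation}
The sum is locally finite for $x>0$, hence continuous. Thus (\ref{key})
also holds at $x=\gamma_{n-1}$, where it is assertion (iii) of Theorem
\ref{main}. Taking out the factor $\gamma_{n-1}^{(n-1)/2}$ and substituting
$\gamma_m^{m/2}=2^m\delta_m=2^m\Delta_m/V_m$ turns (iii) into (ii) and
(i).\hfill$\Box$

\medskip
{\bf Proof of Theorem \ref{solved}} For $0<x\leq\gamma_{n-1}$, inequality
(\ref{key}) says that $V_{n-1}F_n(x,(\gamma_n/x)^{n/2})\geq 1$. Therefore
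$(\gamma_n/x)^{n/2}\geq Y_n(x)$, that is,
$\gamma_n\geq x\,Y_n(x)^{2/n}$. Take the supremum over
$x\leq\tilde\gamma_{n-1}$.\hfill$\Box$

\section{Proof of Theorem \ref{cover}}\label{secproof}

Let $t\in{\mathbf E}^{n-1}$. The lattice
$$\Lambda=\{(kt-v,\,kh)\ \vert\ k\in{\mathbf Z},\ v\in L\}
\subset{\mathbf E}^n$$
has determinant $h^2$. A shortest non-zero vector $\lambda=(kt-v,kh)$ of
$\Lambda$ thus satisfies
$$|kt-v|^2+k^2h^2\leq\gamma_nh^{2/n}=x\ .$$
Since $x<\min L$, we have $k\neq 0$. Replacing $\lambda$ by $-\lambda$ if
necessary, we get
$$1\leq k\leq\sqrt x/h\qquad\hbox{and}\qquad|t-v/k|\leq r_k\ .$$
Let $j\leq k$ be the order of $v/k$ in $T$. Then $jv/k\in L$, so
$\frac jk\lambda=(jt-jv/k,\,jh)$ is a non-zero vector of $\Lambda$. As
$\lambda$ is shortest, $j=k$. Hence the image of $t$ in $T$ lies in one of
the given balls.\hfill$\Box$

\section{Proof of Theorem \ref{asympt}}\label{secasympt}

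Put $d_n=2^n\Delta_n=V_n\gamma_n^{n/2}$. In the variable
$d=V_{n-1}x^{(n-1)/2}$, inequality (\ref{key}) states that for
$0<d\leq d_{n-1}$,
\begin{equation}\label{keyd}
1\leq d\sum_{k\geq 1}w_n(k)\left(1-k^2s^2\right)_+^{(n-1)/2},
\qquad\hbox{where }s=\frac{d\,V_n}{d_nV_{n-1}}\ .
\end{equation}
The function $\theta(c)=\sum_{k\geq 1}e^{-ck^2}$ is continuous and
decreasing for $c>0$. From $w_n(k)\leq 1$ and $(1-u)_+\leq e^{-u}$ we
obtain
\begin{equation}\label{gauss}
1\leq d\ \theta\!\left(c_n\frac{d^2}{d_n^2}\right),
\qquad\hbox{where }c_n=\frac{n-1}{2}\left(\frac{V_n}{V_{n-1}}\right)^2 .
\end{equation}
Stirling's formula gives $c_n\rightarrow\pi$.

Fix $a$ with $0<a<1/\theta(\pi)$. Choose $q>1$ with
$a\,\theta(\pi/q^3)<1$, and then $N\geq 1$ with $c_n\geq\pi/q$ for all
$n>N$. For $n>N$, take $d=\min(a,d_{n-1})$ in (\ref{gauss}). If
$d_n\leq qd$, we would get $1\leq a\,\theta(\pi/q^3)<1$. Therefore
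$$d_n>q\,\min(a,d_{n-1})\qquad\hbox{for all }n>N\ .$$
By induction $d_{N+j}\geq\min(a,q^jd_N)$ for all $j\geq 0$, so $d_n\geq a$
for all large $n$. Let $a$ tend to $1/\theta(\pi)$.\hfill$\Box$

\section{Final remarks}\label{secfinal}

As observed in \cite{Ba}, Theorem \ref{main} is an equality for $n=2$:
with $\gamma_1=1$ and $\gamma_2^2=4/3$, the left side of (iii) is
$2\sqrt{1-3/4}=1$. The covering shows that the inequality is strict for
all $n\geq 3$. Indeed, the supremum defining $\gamma_{n-1}$ is attained by
some lattice $L$ (see \cite{M}). Let $x$ increase to $\gamma_{n-1}$ in
Theorem \ref{cover}. Only finitely many centres are involved and the balls
are closed, so they still cover $T$ in the limit. They lift to a locally
finite periodic covering of ${\mathbf E}^{n-1}$ whose mean multiplicity is
the left side of (iii). If this equals $1$, the balls have disjoint
interiors, and any two share at most one point. Every boundary point of a
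ball of positive radius is a limit of points outside it, and so lies in
one of its finitely many neighbours. The boundary sphere is then finite,
which forces $n=2$.

Marin deduced $\Delta_n\geq 2^{1-n}$ from Theorem \ref{main} by comparing
the sum with an integral (Remark 1.4 of \cite{Ba}). The same comparison,
made in the limit $h\rightarrow 0$ of Davenport and Rogers, recovers the
factor $\zeta(n)$ for every $n\geq 2$. For $\eta>0$ consider the Riemann
sum
$$R(\eta)=\eta\sum_{j\geq 1}\left(1-j^2\eta^2\right)_+^{(n-1)/2}\ .$$
It lies between $0$ and $\int_0^1(1-u^2)^{(n-1)/2}du=V_n/(2V_{n-1})$, and
tends to this integral as $\eta\rightarrow 0$. Expanding $w_n(k)$ and
writing $k=jl$ turns (\ref{keyd}) into
$$1\leq d_n\frac{V_{n-1}}{V_n}\sum_{l\geq 1}\frac{\mu(l)}{l^n}R(ls)\ .$$
As $d$, and with it $s$, tends to $0$, the right side tends to
$d_n/(2\zeta(n))$ by dominated convergence. This is the Minkowski-Hlawka
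bound $\Delta_n\geq\zeta(n)2^{1-n}$.

\end{document}
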